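\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Lie}{Lie}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Opposite filtrations and the canonical F-manifold]
{Frobenius manifolds, opposite filtrations and the canonical F-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weight three variation of Hodge structures of Calabi--Yau type yields a
Frobenius manifold once an opposite filtration and a volume form are chosen.
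Hertling, Hoevenaars and Posthuma showed that these choices do not affect the
underlying F-manifold. We give an elementary proof, which characterizes the
multiplication by two equations that do not involve the choices.
\end{abstract}

\maketitle

\section*{Introduction}

In mirror symmetry the quantum cohomology of a Calabi--Yau threefold is compared
with a Frobenius manifold built from the periods of the mirror family.
Constructions of the latter can be found in \cite{BK98,Bar99,FP04,HM04}. Their
input is a variation of Hodge structures, an opposite filtration, and a generator
of the smallest Hodge subspace. The metric and the flat coordinates change with
the last two data. Hertling, Hoevenaars and Posthuma discovered that, in weight
three, all the resulting Frobenius structures live on one manifold and share their
multiplication, unit field and Euler field \cite[Theorem 2.2]{HHP10}.

Their proof passes through meromorphic connections. They construct a classifying
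space of regular singular (TEP)-structures and restrict its tautological family to
the part lying over the period map. They then compute the connection of this
family, twist it by an exponential, and apply a general theorem which obtains an
F-manifold from such a connection. David and Hertling later shortened the proof of
that general theorem \cite[Lemma 10]{DH18}. We know of no proof which avoids this
route. A direct comparison of the coordinate systems is judged to be hard in
\cite[Remark 2.3]{HHP10}.

The purpose of this note is to prove the theorem using only the symplectic form,
Griffiths transversality and the product rule. Apart from a factor $\C$, the
canonical manifold consists of triples of two vectors and a number, taken up to a
scaling and a shift. We write down two equations for the product of two vector
fields. A few lines show that the scaling and the shift preserve them. An opposite
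filtration and a generator merely select one triple from each class, and for these
triples the equations are the multiplication table of the Frobenius manifold.

The triples were suggested by the explicit sections in \cite[\S 3.5]{HHP10}, which
go back to M.~Saito \cite{Sai89}. The behaviour of the equations under the shift
is related to the propagators of \cite{BCOV94,CI18}; see remark \ref{r:credit}.
The only outside result used is the standard fact that a Frobenius manifold
satisfies the F-manifold identity, and it plays no part in the independence of the
choices.

\section*{Outline}

Section \ref{s1} fixes the notation. Section \ref{s2} recalls the construction of
the Frobenius manifolds, with proofs, and states the theorem. The new argument is
in section \ref{s3}, where the proof is completed. Section \ref{s4} is a
dictionary: it checks that our manifold and our isomorphisms are the same as those
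of \cite{HHP10}.

\section{Definitions and notation}\label{s1}

\noindent
Let $B_0$ be a complex manifold of dimension $n$ with a base point $0$. Only the
germ at $0$ matters, and we shrink $B_0$ without comment. All functions and vector
fields are holomorphic. The indices $i,j,k$ run from $1$ to $n$.

\subsection{Variations of weight 3}\label{s1.1}

We trivialize the flat bundle by its connection. Sections are then functions with
values in a fixed vector space $V$, and the covariant derivative of $v$ along $X$
is the ordinary derivative $Xv$.

In these terms, a \emph{variation of Hodge like filtrations of weight $3$ with
pairing and CY-condition} consists of a complex symplectic vector space $(V,S)$ of
dimension $2n+2$ and a holomorphic family of flags
\[
F^3_q\subset F^2_q\subset F^1_q\subset F^0_q=V\qquad(q\in B_0)
\]
of dimensions $1$, $n+1$, $2n+1$, $2n+2$, such that
\begin{gather}
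F^1=(F^3)^\perp,\qquad F^2=(F^2)^\perp,\label{e:perp}\\
X\,\OO(F^p)\subset\OO(F^{p-1})\quad\text{for every vector field }X,\label{e:GT}\\
TB_0\to F^2/F^3,\quad X\mapsto Xv,\quad\text{is an isomorphism.}\label{e:CY}
\end{gather}
In \eqref{e:CY}, $v$ is any generator of $F^3$. No real structure or positivity is
assumed. One such variation is fixed throughout.

\subsection{Opposite filtrations}\label{s1.2}

An \emph{opposite filtration} is a constant flag
$U_0\subset U_1\subset U_2\subset U_3=V$ with
\[
V=F^p_q\oplus U_{p-1}\quad(p=1,2,3),\qquad U_1=U_1^\perp,\qquad U_2=U_0^\perp.
\]
Such flags exist near $0$, as one sees from a symplectic basis compatible with
$F^\bullet_0$. By a \emph{choice} we mean a pair $(U_\bullet,\lambda)$ of an
opposite filtration and a vector $\lambda\in F^3_0-\{0\}$.

Given a choice, $V=\bigoplus_pF^p_0\cap U_p$, and $S$ pairs the summand $p$ only
with the summand $3-p$. So there is an \emph{adapted basis}
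\begin{equation}\label{e:basis}
\begin{gathered}
a_0=\lambda,\qquad a_i\in F^2_0\cap U_2,\qquad b_i\in F^1_0\cap U_1,\qquad
b_0\in U_0,\\
S(a_i,b_j)=\delta_{ij},\qquad S(b_0,a_0)=1.
\end{gathered}
\end{equation}
It is unique up to a linear change of the $a_i$ together with the dual change of
the $b_i$.

\subsection{F-manifolds and Frobenius manifolds}\label{s1.3}

An \emph{F-manifold with Euler field} \cite{HM99} is a complex manifold with a
commutative associative multiplication $\circ$ on its tangent bundle, a unit field
$e$ and a vector field $E$, such that $\Lie_E(\circ)=\circ$ and
\begin{equation}\label{e:HM}
\Lie_{X\circ Y}(\circ)=X\circ\Lie_Y(\circ)+Y\circ\Lie_X(\circ).
\end{equation}
A \emph{Frobenius manifold} \cite{Dub96} carries in addition a flat holomorphic
metric $g$ such that $e$ is flat, $\Lie_E(g)=(2-d)g$ for a constant $d$, and
locally there is a function $\Phi$ with
\begin{equation}\label{e:pot}
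g(X\circ Y,Z)=XYZ\Phi\qquad\text{for flat }X,Y,Z.
\end{equation}
It is \emph{semihomogeneous} with integers $0=p_1\le\dots\le p_m=d$ if
$e=\pa/\pa s_1$ and $E=\sum_\alpha(1-p_\alpha)s_\alpha\,\pa/\pa s_\alpha$ in some
flat coordinates $s_1,\dots,s_m$ centered at the base point.

A commutative associative multiplication with unit satisfies \eqref{e:HM} whenever
its covariant derivative for some torsion free connection is symmetric in all
three arguments \cite[Theorem 2.14]{Her02}. Hence \eqref{e:HM} follows from the
flatness of $g$ and \eqref{e:pot}, and it need not be checked.

\section{Frobenius manifolds from variations of weight 3}\label{s2}

\noindent
The construction in this section is well known. It is the one of
\cite[\S2]{HHP10}, with the coordinates renamed. Lemma \ref{l:prepot} supplies
coordinates on $B_0$ and a prepotential, and the proof of theorem \ref{t:main} (a)
turns them into a Frobenius manifold.

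\begin{lemma}\label{l:prepot}
Fix a choice and an adapted basis. Let $\Omega$ be the generator of $F^3$ with
$\Omega\equiv\lambda \bmod U_2$. There are unique coordinates $t_1,\dots,t_n$ and
functions $\Psi,\kappa$ on $B_0$, all vanishing at $0$, with
\begin{equation}\label{e:Omega}
\Omega=a_0+\sum_it_ia_i+\sum_i\Psi_ib_i+\kappa b_0 .
\end{equation}
Here lower indices of $\Psi$ denote derivatives along $\pa_i=\pa/\pa t_i$. The
sections $f_i=b_i+t_ib_0$ form a frame of $F^1\cap U_1$, and
\begin{equation}\label{e:frame}
S(\pa_i\Omega,f_j)=\delta_{ij},\qquad S(\pa_i\Omega,b_0)=0,\qquad
\pa_i\pa_j\Omega=\sum_k\Psi_{ijk}f_k .
\end{equation}
\end{lemma}

\begin{proof}
Expand $\Omega=a_0+\sum t_ia_i+\sum\kappa_ib_i+\kappa b_0$. The functions
$t_i,\kappa_i,\kappa$ vanish at $0$ because $\Omega(0)=\lambda$. The $t_i$ are
coordinates by \eqref{e:CY}. As $F^2$ is Lagrangian,
\[
0=S(\pa_i\Omega,\pa_j\Omega)=\pa_j\kappa_i-\pa_i\kappa_j ,
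\]
so $\sum\kappa_i\,dt_i=d\Psi$ for a unique $\Psi$ with $\Psi(0)=0$. The first two
formulas in \eqref{e:frame} are read off from \eqref{e:basis}.

For $u=\sum\beta_kb_k+\beta b_0\in U_1$ we have
$S(\Omega,u)=\sum t_k\beta_k-\beta$. So $u$ lies in $F^1=\Omega^\perp$ exactly when
$u=\sum\beta_kf_k$. This applies to $u=\pa_i\pa_j\Omega$, which lies in $U_1$ by
\eqref{e:Omega} and in $F^1$ by \eqref{e:GT}.
\end{proof}

\begin{theorem}[Hertling, Hoevenaars, Posthuma]\label{t:main}
Consider a variation as in section \ref{s1.1}.
\begin{itemize}
\item[(a)] Each choice $(U_\bullet,\lambda)$ canonically determines a Frobenius
manifold $M^{U,\lambda}\supset\C\times B_0$ of dimension $2n+2$. Its integers as a
semihomogeneous Frobenius manifold are $0,1,2,3$, with multiplicities $1,n,n,1$.
\item[(b)] The variation alone determines a manifold $B_2$ with a projection
$\pi:B_2\to B_0$. The fibers are affine algebraic manifolds isomorphic to
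$\C^{n+1}$, on which $\C^*$ acts with weights $(1,\dots,1,2)$. For each choice
there is a canonical isomorphism
\[
M^{U,\lambda}\longrightarrow M:=\C\times B_2 .
\]
All choices induce on $M$ the same multiplication, the same unit field
$e=\pa/\pa t_0$ and the same Euler field $E=t_0e-\EE$. Here $t_0$ is the
coordinate on $\C$ and $\EE$ generates the $\C^*$-action. If $n\ge1$, the metric
and the flat structure on $M$ do depend on the choice.
\end{itemize}
\end{theorem}

Part (b) is proved in section \ref{s3}.

\begin{proof}[Proof of part (a)]
Take an adapted basis. Let $M^{U,\lambda}=\C\times B_0\times\C^{n+1}$, with
coordinates $t_0$, $(t_1,\dots,t_n)$ and $(y_1,\dots,y_n,y_0)$ on the three
factors. Write $\pa_\alpha=\pa/\pa t_\alpha$ and $\eta_\alpha=\pa/\pa y_\alpha$ for
$0\le\alpha\le n$, and put
\begin{equation}\label{e:Frob}
\begin{gathered}
g=\sum_{\alpha=0}^n(dt_\alpha\otimes dy_\alpha+dy_\alpha\otimes dt_\alpha),\qquad
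\Phi=\Psi+\tfrac12t_0^2y_0+t_0\sum_it_iy_i,\\
e=\pa_0,\qquad E=t_0\pa_0-\sum_iy_i\eta_i-2y_0\eta_0 .
\end{gathered}
\end{equation}
Formula \eqref{e:pot} defines a commutative multiplication with unit $e$. Among
the other coordinate fields, the only products which can be nonzero are
\begin{equation}\label{e:table}
\pa_i\circ\pa_j=\sum_k\Psi_{ijk}\eta_k,\qquad\pa_i\circ\eta_j=\delta_{ij}\eta_0 .
\end{equation}
Their only triple products which can be nonzero are
$(\pa_i\circ\pa_j)\circ\pa_k=\Psi_{ijk}\eta_0$. These are symmetric in $i,j,k$, so
$\circ$ is associative. The field $E$ is linear, $E\Phi=0$ and $\Lie_E(g)=-g$.
Therefore $\Lie_E(\circ)=\circ$. We obtain a Frobenius manifold with $d=3$ and the
stated integers.

A change of the adapted basis preserves $b_0$, $\sum t_ia_i$ and $d\Psi$. Let it
act on the remaining coordinates so that $t_0$, $y_0$ and $\sum y_ib_i$ are
preserved. Then $(t_i)$ and $(y_i)$ undergo dual linear changes, and the data
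\eqref{e:Frob} are unchanged. So $M^{U,\lambda}$ depends only on the choice.
\end{proof}

\section{The canonical F-manifold}\label{s3}

\subsection{The manifold $B_2$}\label{s3.1}

A \emph{triple} over $q\in B_0$ is an element
\[
(v,w,c)\in(F^3_q-\{0\})\times F^1_q\times\C .
\]
We identify triples which are related by the operations
\begin{align}
\text{scaling:}\quad&(v,w,c)\mapsto(rv,\ rw,\ r^2c),&&r\in\C^*,\label{e:scale}\\
\text{shift:}\quad&(v,w,c)\mapsto(v,\ w+x,\ c+S(x,w)),&&x\in F^2_q.\label{e:shift}
\end{align}
Since $F^2_q$ is Lagrangian, they define an action of $\C^*\ltimes F^2_q$. Let
$B_2$ be the set of all orbits $[v,w,c]$ over all points $q$, with its projection
$\pi$ to $B_0$. It carries the $\C^*$-action
$\rho\cdot[v,w,c]=[v,\rho w,\rho^2c]$.

Now make a choice. Since $F^1=F^2\oplus(F^1\cap U_1)$, each orbit contains exactly
one triple of the form
\begin{equation}\label{e:normal}
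v=\Omega(q),\qquad w=\sum_iy_if_i(q),\qquad c=y_0 .
\end{equation}
We call it the \emph{normal triple}. This gives a bijection
\begin{equation}\label{e:chart}
B_0\times\C^{n+1}\longrightarrow B_2 .
\end{equation}
It is compatible with changes of the adapted basis, because these preserve
$w=\sum y_ib_i+(\sum t_iy_i)b_0$.

For a second choice $(\wt U_\bullet,\wt\lambda)$, the normal triple in the orbit of
\eqref{e:normal} is
\begin{equation}\label{e:change}
\wt v=rv,\qquad\wt w=r(w+x),\qquad\wt y_0=r^2\bigl(y_0+S(x,w)\bigr).
\end{equation}
Here $r=\wt\Omega/\Omega$ is an invertible function on $B_0$, and $-x$ is the first
component of $w$ in $F^2_q\oplus\wt U_1$. So $x$ is holomorphic in $q$ and linear
in $y_1,\dots,y_n$. The transition maps between the bijections \eqref{e:chart} are
therefore holomorphic, and polynomial on the fibers. This makes $B_2$ a complex
manifold whose fibers are algebraic and isomorphic to $\C^{n+1}$. In every chart
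\eqref{e:chart} the $\C^*$-action has the generator
\begin{equation}\label{e:gen}
\EE=\sum_iy_i\eta_i+2y_0\eta_0 .
\end{equation}

\subsection{Two equations for the multiplication}\label{s3.2}

A \emph{lift} is a holomorphic map $(v,w,c):B_2\to V\times V\times\C$ which sends
each orbit to one of its triples, and whose component $v$ is pulled back from
$B_0$. The normal triples of a choice form a lift. Any two lifts differ by a shift
by a holomorphic section $x$ of $\pi^*F^2$, followed by a scaling by an invertible
function $r$ on $B_0$.

Let $X,Y$ be local vector fields on $B_2$, and let $Z$ be a \emph{vertical} one,
that is, $\pi_*Z=0$. Given a lift, consider the equations
\begin{align}
Zw&\equiv XYv\mod F^2,\label{e:A}\\
Zc+S(w,Zw)&=S(Xv,Yw)+S(Yv,Xw).\label{e:B}
\end{align}

\begin{lemma}\label{l:inv}
If $X,Y,Z$ satisfy \eqref{e:A} and \eqref{e:B} for one lift, then they do so for
every lift.
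\end{lemma}

\begin{proof}
By \eqref{e:GT}, the functions $v$, $Xv$, $Yv$ and $[X,Y]v$ take values in $F^2$.

\emph{Scaling by $r$.} We have $Zr=0$. Modulo $F^2$, both sides of \eqref{e:A} are
multiplied by $r$. The left side of \eqref{e:B} is multiplied by $r^2$. So is the
right side, up to the additional terms
\[
r\,(Xr)\,Y\bigl(S(v,w)\bigr)+r\,(Yr)\,X\bigl(S(v,w)\bigr)+2(Xr)(Yr)\,S(v,w).
\]
These vanish, since $S(v,w)=0$ by \eqref{e:perp}.

\emph{Shift by $x$.} The space $F^2$ is constant along the fibers of $\pi$, so
$Zx\in F^2$. Thus \eqref{e:A} is preserved, and $S(x,Zx)=0$. The left side of
\eqref{e:B} increases by
\[
Z\bigl(S(x,w)\bigr)+S(w,Zx)+S(x,Zw)=2S(x,Zw).
\]
Differentiating $S(Xv,x)=0=S(Yv,x)$, we see that the right side increases by
\[
S(Xv,Yx)+S(Yv,Xx)=S(x,YXv)+S(x,XYv)=2S(x,XYv).
\]
The two increments agree by \eqref{e:A}, because $S(x,F^2)=0$.
\end{proof}

\begin{lemma}\label{l:normal}
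For the lift \eqref{e:normal} of a choice, the equations \eqref{e:A} and
\eqref{e:B} hold if and only if $Z=X\circ Y$, where $\circ$ is the multiplication
\eqref{e:table} of that choice.
\end{lemma}

\begin{proof}
The $f_k$ form a basis of $F^1/F^2$, and $Zw=\sum(Zy_k)f_k$. Moreover
$XY\Omega\equiv\sum(Xt_i)(Yt_j)\,\pa_i\pa_j\Omega$ modulo $F^2$. By
\eqref{e:frame}, equation \eqref{e:A} therefore says
\[
Zy_k=\sum_{i,j}\Psi_{ijk}\,(Xt_i)(Yt_j).
\]
Next, $S(w,Zw)=0$ because $U_1$ is Lagrangian. We have $Yw\equiv\sum(Yy_j)f_j$
modulo $\C b_0$, and likewise for $X$. By \eqref{e:frame}, equation \eqref{e:B}
says
\[
Zy_0=\sum_i\bigl((Xt_i)(Yy_i)+(Yt_i)(Xy_i)\bigr).
\]
By \eqref{e:table}, the field $X\circ Y$ is vertical and has exactly these
components.
\end{proof}

\subsection{Proof of theorem \ref{t:main} (b)}\label{s3.3}

The statements about $B_2$ were proved in section \ref{s3.1}. The isomorphism
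$M^{U,\lambda}\to M$ is the product of the identity of $\C$ with \eqref{e:chart}.
By \eqref{e:Frob} and \eqref{e:gen} it sends the unit field to $\pa/\pa t_0$ and the
Euler field to $t_0\,\pa/\pa t_0-\EE$, whatever the choice.

By lemmas \ref{l:inv} and \ref{l:normal}, all choices give the same product to two
vector fields coming from the factor $B_2$. These fields and the unit span $TM$.
Hence all choices give the same multiplication on $M$.

Finally let $n\ge1$. Starting from any choice, keep $\lambda$ and $U_1$, and put
$\wt U_0=\C(b_0+b_1)$ and $\wt U_2=\wt U_0^\perp$. Since
$S(b_0+b_1,\Omega)=1-t_1$, this filtration is opposite near $0$. In
\eqref{e:change} we have $r=(1-t_1)^{-1}$ and $x=0$. The new flat coordinate
$\wt y_0=y_0/(1-t_1)^2$ is not an affine function of the old flat coordinates. So
the two flat structures differ, and hence so do the two metrics. \qed

\begin{remark}\label{r:credit}
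(i) The shift \eqref{e:shift} is a translation in the Heisenberg group $V\times\C$,
and the left side of \eqref{e:B} is the value on $Z$ of its standard contact form
$dc+S(w,dw)$. The quadratic form $S(x,w)$ in \eqref{e:change} measures the change
from $U_1$ to $\wt U_1$. Tensors of this kind are called propagators in the theory
of the holomorphic anomaly. There it is known that a change of polarization alters
the connection by a contraction of the propagator with the Yukawa coupling
\cite{BCOV94,CI18}. The second half of the proof of lemma \ref{l:inv} reflects the
same mechanism.

(ii) Neither the triples nor the equations \eqref{e:A} and \eqref{e:B} refer to the
base point. So the construction gives an F-manifold over the whole base of a
variation with CY-condition, also in the presence of monodromy.
\end{remark}

\section{Comparison with (TEP)-structures}\label{s4}

\noindent
The proof above does not use this section. Its purpose is to identify $B_2$ with
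the manifold of the same name in \cite[\S3.6]{HHP10}. The fiber of that manifold
over $q$ is the set of regular singular (TEP)-structures of weight $3$ on the
trivial flat bundle $V\times\C^*$ which induce the filtration $F^\bullet_q$.

We spell out this definition. Write $V\{z\}=V\otimes\C\{z\}$, and put $F^p=0$ for
$p>3$ and $F^p=V$ for $p<0$. The structures in question are the free
$\C\{z\}$-modules $\HH\subset V\{z\}[z^{-1}]$ of rank $2n+2$ with the following
properties. We call them \emph{lattices} over $q$.
\begin{itemize}
\item[(L1)] For each $m\in\Z$, the coefficients of $z^m$ of the elements of
$\HH\cap z^mV\{z\}$ form the space $F^{3-m}_q$.
\item[(L2)] $z^2\pa_z\HH\subset\HH$.
\item[(L3)] The pairing $P(\sigma,\tau)=S(\sigma(z),\tau(-z))$ maps $\HH\times\HH$
to $z^3\C\{z\}$, and $z^{-3}P$ is nondegenerate on $\HH/z\HH$.
\end{itemize}
By (L1) and Nakayama's lemma, $z^3V\{z\}\subset\HH\subset V\{z\}$, and $\HH$ has
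codimension $(2n+1)+(n+1)+1=3n+3$ in $V\{z\}$.

\begin{proposition}\label{p:dict}
Let $\HH$ be a lattice over $q$. As $v+zw+z^2u+\cdots$ runs through the elements of
$\HH$ with $v\ne0$, the tuple $(v,w,S(u,v))$ runs through one orbit of triples.
This defines a bijection from the lattices over $q$ to $\pi^{-1}(q)$.
\end{proposition}

\begin{proof}
Fix a triple $(v,w,c)$ over $q$. For a series of the form
\begin{equation}\label{e:tau}
\tau=rv+z(rw+x)+z^2u+O(z^3),\qquad r\in\C,\ x\in F^2_q,\ u\in V,
\end{equation}
put $\ell(\tau)=S(u,v)-rc-S(x,w)$. For two such series, \eqref{e:perp} gives
\begin{equation}\label{e:P}
P(\tau,\tau')=z^2\bigl(r'\ell(\tau)-r\,\ell(\tau')\bigr)+O(z^3).
\end{equation}
Let $\HH(v,w,c)$ be the kernel of $\ell$. It contains $z^3V\{z\}$ and satisfies
(L1). It is stable under $z$ and $z^2\pa_z$, because $S(F^1_q,v)=0$. By
\eqref{e:P}, $P$ is divisible by $z^3$ on it. The determinant of a basis of it
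vanishes to order $3n+3$, so the Gram determinant of $P$ vanishes to order exactly
$3(2n+2)$. This proves (L3), and $\HH(v,w,c)$ is a lattice.

Conversely, let $\HH$ be a lattice and $\sigma=v+zw+z^2u_0+\cdots\in\HH$ with
$v\ne0$. The coefficient of $z$ in $P(\sigma,\sigma)$ is $2S(w,v)$. It vanishes, so
$(v,w,c)$ with $c=S(u_0,v)$ is a triple, and $\ell(\sigma)=0$. Each $\tau\in\HH$
has the form \eqref{e:tau}, by (L1) applied to $\tau$ and to $\tau-r\sigma$. Then
\eqref{e:P} with $\tau'=\sigma$ gives $\ell(\tau)=0$. So $\HH\subset\HH(v,w,c)$,
and equality holds because the codimensions agree.

Finally, the elements \eqref{e:tau} of $\HH(v,w,c)$ with $r\ne0$ yield the triples
$(rv,\,rw+x,\,r^2c+S(x,rw))$. These form exactly the orbit of $(v,w,c)$.
\end{proof}

The substitution $z\mapsto\rho z$ corresponds to the $\C^*$-action of section
\ref{s3.1}. The normal triple \eqref{e:normal} corresponds to the lattice which
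contains
\[
\Omega+z\sum_iy_if_i+z^2y_0b_0 .
\]
This is the section $\sigma_1$ of \cite[\S3.5]{HHP10}, where $\Omega$, $f_i$ and
$b_0$ are called $v_1$, $v_{n+1+i}$ and $v_{2n+2}$. Its coefficients are the fiber
coordinates which define there both the manifold structure and the isomorphism
$M^{U,\lambda}\to M$. So the bijection of proposition \ref{p:dict} is the identity
in these charts, and the manifold and the isomorphisms in theorem \ref{t:main} (b)
are those of \cite[Theorem 2.2 (b)]{HHP10}.

\end{document}
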